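# Unique Determination of Quantum Numbers and Decay Branching Ratios from Spin Interference in Four-Pion Photoproduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vector mesons photoproduced in ultra-peripheral heavy-ion collisions (UPCs) pass their spin alignment on to their decay products. The resulting $\cos2\phi$ modulation was recently proposed as a measure of the $\pi(1300)\pi$ fraction in $\rho(1450)\to\pi^+\pi^-\pi^+\pi^-$, for fixed line shapes, incoherently added chains and known input polarization. We prove that the fully differential distribution determines the entire decay amplitude, up to a constant phase and complex conjugation, without these three assumptions. Uniqueness holds against every model with finitely many partial waves and arbitrary analytic line shapes. It suffices that the true decay contain an $a_1(1260)\pi$ or $\pi(1300)\pi$ resonance pole and no three-pion wave of spin above 5. An explicit counterexample at spin 6 shows that this limit is sharp. The spin-parity of every three-pion resonance is then fixed. So are the fractions, interference terms and line shapes of the $a_1\pi$, $\rho(\pi\pi)_S$ and $\pi(1300)\pi$ chains, provided the $a_1$ line shape vanishes at large mass.

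## I. Introduction

The electromagnetic field of a fast nucleus acts as a beam of linearly polarized quasi-real photons. In a UPC either nucleus can supply the photon that converts into a vector meson on the other, and the two amplitudes interfere [1]. This correlates the meson polarization with its transverse momentum and produces a $\cos2\phi$ modulation of the decay [2], which STAR and ALICE have measured for the $\rho^0$ [3]. Both collaborations have also observed coherent production of four charged pions [4].

Two recent studies apply this effect to spectroscopy. Corey *et al.* use odd azimuthal harmonics to separate spin-1 from spin-2 states in $\pi^+\pi^-$ [5]. Zhang, Xu and Yang, whose work is our starting point, simulate three chains of $\rho(1450)\to4\pi$ [6]. They find almost equal modulations for $a_1\pi$ and $\rho(\pi\pi)_S$, merge the two, and solve for the remaining $\pi(1300)\pi$ fraction. Their chains are added as probabilities, with prescribed line shapes and a prescribed input modulation.

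Amplitude fits can include Bose symmetrization and interference. CMD-2 used such fits, with specified line shapes, to find $a_1\pi$ dominance in $e^+e^-\to2\pi^+2\pi^-$ below 1.4 GeV [7]. A good fit need not be unique, however, for three known reasons:

- A phase that depends on the kinematics leaves the rate unchanged. It mixes partial waves and can alter the quantum numbers assigned to a resonance [8].
- Truncated expansions admit discrete ambiguities from conjugating complex zeros [9].
- Free line shapes admit zero modes, which move strength between chains at fixed total amplitude [10].

Linear polarization has been argued to remove the discrete ambiguities of two-meson photoproduction [11]. We know of no uniqueness theorem for a four-pion amplitude with both the wave set and the line shapes free.

In this work we prove one and address all three ambiguities. The main tool is the absence of double discontinuities in overlapping channels, which is the isobar-model form of the Steinmann relations [12]. We show that it prevents an unknown phase from having three-pion threshold singularities. A resonance pole then forces that phase to be constant.

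## II. Conceptual Framework

We work at fixed four-pion mass $M$, in the rest frame of $P=\sum_ip_i$. Pions 1, 2 are positive and 3, 4 are negative. The invariants $x=(s_{ij})$, with $s_{ij}=(p_i+p_j)^2$, obey $\sum_{i<j}s_{ij}=M^2+8m_\pi^2$, so five are independent. The squared three-pion masses are $t_k=(P-p_k)^2$. For example, $t_4=s_{12}+s_{13}+s_{23}-3m_\pi^2$.

We assume that production and decay of a $1^-$ state factorize, with decay amplitude $\boldsymbol\varepsilon\cdot\mathbf J$. The rate per unit phase space is

$$I=\sum_{a,b}\varrho_{ab}J_a\bar J_b .\tag{1}$$

The density matrix $\varrho$ has unit trace and is unknown. We require only $\varrho_{zz}<1/3$ along the beam, meaning that production is mainly transverse. Rotation and parity invariance give

$$\mathbf J=\sum_{i=1}^4c_i(x)\,\mathbf p_i .\tag{2}$$

Since $\sum_i\mathbf p_i=0$, we call the three differences $c_i-c_4$ the components of $\mathbf J$.

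The chains of Ref. [6], each ending in $\rho\to\pi^+\pi^-$ with line shape $f_\rho$, are:

- **Mode 1:** $a_1\pi$, with $a_1$ line shape $f_1$.
- **Mode 2:** $\rho(\pi\pi)_S$, with scalar line shape $f_2$.
- **Mode 3:** $\pi(1300)\pi$, with $\pi(1300)$ line shape $f_3$.

We absorb the complex couplings into $f_{1,2,3}$. With the lowest-order covariant vertices, the Bose-symmetric coherent sum is $\mathbf J=\sum_{i=1,2}\sum_{j=3,4}f_\rho(s_{ij})\,\mathbf C_{ij}$, where

$$\begin{aligned}\mathbf C_{13}={}&[f_1(t_2)+f_1(t_4)+f_2(s_{24})]\,(\mathbf p_1-\mathbf p_3)\\&+g(t_4)\,[p_2\cdot(p_1-p_3)]\,\mathbf p_4+g(t_2)\,[p_4\cdot(p_1-p_3)]\,\mathbf p_2 .\end{aligned}\tag{3}$$

The other $\mathbf C_{ij}$ follow by relabeling. Here $g(t)=f_3(t)+f_1(t)/t$, whose second term comes from the spin-1 projector of the $a_1$. The fraction of a chain $r$ with amplitude $\mathbf J^{(r)}$ is

$$B_r=\int|\mathbf J^{(r)}|^2d\Phi_4\Big/\int|\mathbf J|^2d\Phi_4 .\tag{4}$$

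Because the chains interfere, the $B_r$ need not add up to one.

The observable of Ref. [6] is one moment of Eq. (1). Helicity conservation gives $\varrho=\frac12\mathrm{diag}(1+\alpha,1-\alpha,0)$, where $\alpha(p_T)$ is the input modulation and the first axis lies along $\mathbf p_T$. Let $\mathbf e(\theta,\phi)$ be the direction of a pion chosen by invariant-mass criteria. Average $\mathrm{Re}\,J_a\bar J_b$ over rotations about $\mathbf e$ and over the selected $x$. The result is proportional to $(1-\kappa)\delta_{ab}+3\kappa e_ae_b$ for some number $\kappa$. The distribution is therefore $1-\kappa+\frac32\kappa\sin^2\theta\,(1+\alpha\cos2\phi)$, and at full acceptance

$$2\langle\cos2\phi\rangle=\kappa\,\alpha(p_T).\tag{5}$$

This modulation supplies one real number about the decay, however many $p_T$ bins are used. We now study the full distribution.

## III. Methods

### A. Cascade Amplitudes with Free Line Shapes

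The first decay step has seven topologies. In topology $k=1,\dots,4$, pion $k$ recoils against the other three, and the *internal variables* are the three $s_{ij}$ with $i,j\ne k$. In the three topologies $(ij)(kl)$, the internal variables are $s_{ij}$ and $s_{kl}$. The remaining coordinates $\xi$ are the *angular variables* of the topology. For $k=4$ we take $\xi=(s_{14},s_{24})$.

Fix an interior physical point $x_0$. A function of the internal variables is *admissible* if it is meromorphic near $x_0$ and continues meromorphically along every complex path avoiding some algebraic hypersurface, called its singular set. Values elsewhere in the physical region are defined by continuation. The admissible functions of topology $\tau$ form a field $\mathbb F_\tau$.

A *cascade amplitude* is a sum

$$\mathbf J=\sum_\tau\mathbf J_\tau ,\qquad \text{with the components of }\mathbf J_\tau\text{ in }\mathbb F_\tau[\xi].\tag{6}$$

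This class allows Breit–Wigner forms with running widths and barrier factors, as well as Flatté, $K$-matrix and Gounaris–Sakurai forms. It also allows nonresonant terms and three-pion amplitudes that do not factorize into line shapes. It is closed under $\bar{\mathbf J}(x)=\overline{\mathbf J(\bar x)}$.

Finitely many partial waves give a polynomial in $\xi$, because covariant spin factors are polynomial in the momenta at fixed isobar masses. We need a more precise statement: *a three-pion wave of spin $j$ has degree at most $j$ in $\xi$.*

To see this, let $\mathbf q_i$ be the momenta in the rest frame of $K=p_1+p_2+p_3$. Let $Y(\mathbf q_4)$ denote a homogeneous harmonic polynomial of degree $j$. Waves of parity $(-1)^{j+1}$ are built from $Y\mathbf q_4$ and $\nabla Y$, and those of parity $(-1)^j$ from $\mathbf q_4\times\nabla Y$.

Let $q_\perp$ be the component of $\mathbf q_4$ normal to the three-pion plane. By parity, the normal component of the current is odd in $q_\perp$ and the other two are even. The current is therefore a combination of $\mathbf q_1,\mathbf q_2,\mathbf q_4$ whose coefficients are even in $q_\perp$ and of degree at most $j$ in $\mathbf q_4$. The in-plane components of $\mathbf q_4$ are affine in $\xi$, and $\mathbf q_4^2$ depends only on $t_4$. Finally, the boost to the parent frame turns the three basis vectors into $\xi$-independent combinations of the $\mathbf p_i$. This proves the statement.

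### B. Threshold Loops and Anchor Poles

In any topology other than 4, one can raise one of $s_{12},s_{13},s_{23}$ and lower one of the $s_{i4}$ without changing the internal variables. Hence a hyperplane $t_4=b$ projects onto the whole internal space of that topology. The same holds for each $t_k$, which gives the following property.

**(S)** Only topology $k$ can have a pole or branch point along a hyperplane $t_k=b$.

A *threshold loop* $\sigma_k$ runs from $x_0$ toward a generic point of such a hyperplane, encircles the hyperplane closely, and returns the same way. Paths are always perturbed to avoid the singular sets of all amplitudes being compared. By (S), continuation along $\sigma_k$ leaves every branch of every other topology unchanged. The discontinuity

$$\mathbf D_k=\sigma_k\mathbf J-\mathbf J=\sigma_k\mathbf J_k-\mathbf J_k\tag{7}$$

thus has components in $\mathbb F_k[\xi]$, and $\sigma_l\mathbf D_k=\mathbf D_k$ for $l\neq k$.

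For $k=4$, the residues of pseudoscalar and axial-vector resonances are

$$\begin{aligned}0^-:&\quad\mathbf R=h\,\mathbf p_4,\\ 1^+:&\quad\mathbf R=\mathbf V+\lambda\,(p_4\cdot V)\,\mathbf p_4,\qquad V=\sum_{i\le3}v_ip_i,\quad K\cdot V=0 .\end{aligned}\tag{8}$$

Here $h$, $v_i$ and $\lambda$ are arbitrary functions of the Dalitz variables, with $h\ne0$ and $V\ne0$. The term in $\lambda$ allows any $D$-wave admixture. Only a purely longitudinal $1^+$ coupling is left out.

**Definition.** A number $\mu\ne0$ is an *anchor pole* of $\mathbf J$ if the following holds for each $k$. There are a threshold loop $\sigma_k$ and a path from $x_0$ to $H_k=\{t_k=\mu\}$, lying outside the singular set, such that exactly one of the continued branches $\mathbf J_k$ and $\sigma_k\mathbf J_k$ has a pole on $H_k$. Its leading Laurent coefficient has the form (8), of the same type for all $k$.

This is the usual behavior of a resonance. Consider the line shape of Ref. [6], $1/[m_0^2-t-im_0\Gamma(t)]$. For fixed daughter masses,

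$$m_0\Gamma(t)=r(t)\sqrt{(t-t_+)(t-t_-)},$$

where $t_\pm$ are the threshold and pseudothreshold and $r$ is a real rational function. A loop around $t_+$ reverses the sign of $\Gamma$.

The resonance pole $\mu$ is a nonreal root of $(m_0^2-t)^2+m_0^2\Gamma^2=0$. Since $\mu\ne m_0^2$, exactly one branch is singular there. The equation is real, so the same holds at $\bar\mu$. An $a_1$ or a $\pi(1300)$ therefore supplies **two** anchor poles, provided no other chain is singular at exactly the same complex mass.

### C. Reconstruction of the Decay Tensor

The first step uses the standard decomposition into structure functions [13].

**Lemma 1.** Suppose $(\mathbf J,\varrho)$ and $(\mathbf J',\varrho')$ give the same nonzero rate on an open subset of phase space. Then $\mathrm{Re}\,\varrho'=\mathrm{Re}\,\varrho$. Moreover, either $\mathbf J'$ or $\bar{\mathbf J}'$ equals $u\mathbf J$, where $u(x)$ is meromorphic and $|u|=1$ for real $x$.

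*Proof.* In a frame attached to the pions, define $S_{ab}=\mathrm{Re}\,J_a\bar J_b$ and $T=\mathrm{tr}\,S$. Let $S^0$ and $\varrho^0$ be the traceless parts of $S$ and $\mathrm{Re}\,\varrho$. If the rotation $O$ gives the orientation of the event, then

$$I=\tfrac13T+\mathrm{tr}\,(\varrho^0OS^0O^{\mathsf T})+I_1 ,\tag{9}$$

where $I_1$ comes from the antisymmetric parts. The three terms consist of Wigner functions of rank 0, 2 and 1. These are analytic, hence linearly independent on any open set of rotations. The data thus fix $T$ and all products $\varrho^0_{ab}S^0_{cd}$.

It follows that $S'^0=\beta S^0$ and $\varrho'^0=\varrho^0/\beta$. Both matrices have $\varrho^0_{zz}<0$, so $\beta>0$. The matrix $S$ is positive semidefinite of rank at most two, so the lowest eigenvalue of $S^0$ is $-T/3$. The same holds for $S'^0$, and therefore $\beta=1$.

Now $(\mathbf a\cdot\mathbf J)(\mathbf a\cdot\bar{\mathbf J})=(\mathbf a\cdot\mathbf J')(\mathbf a\cdot\bar{\mathbf J}')$ as polynomials in $\mathbf a$. By unique factorization, $\mathbf J'\times\mathbf J$ or $\bar{\mathbf J}'\times\mathbf J$ vanishes at each real $x$. By analyticity, one of them vanishes identically. Finally, $T'=T$ gives $|u|=1$. ∎

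### D. Polynomial Constraints at an Anchor Pole

In this subsection and the next, vectors are treated as triples of components. We use two standard facts.

**(A)** A function holomorphic in a polydisc and rational in each variable separately is rational [14]. The angular directions of topologies $1,\dots,4$ together span all five dimensions. Choosing coordinate axes among them shows that a function lying in $\mathbb F_k(\xi)$ for all four $k$ is rational in $x$.

**(B)** Polynomials in $x$ without a common factor have none in $\mathbb F_k[\xi]$. This follows from Gauss's lemma and the invariance of greatest common divisors under field extension.

Fix an anchor pole $\mu$ and its loops. Call a polynomial in $x$ *$k$-flat* if its restriction to $H_k$ is independent of the angular variables of topology $k$.

**Lemma 2.** A polynomial that is both $k$-flat and $l$-flat equals a polynomial in $s_{ij}$ alone on $H_k\cup H_l$, where $i,j$ are the other two labels.

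*Proof.* Take $k=4$, $l=3$ and the coordinates $(s_{12},s_{13},s_{14},t_3,t_4)$. The restriction to $H_4$ depends only on $(s_{12},s_{13})$, and the restriction to $H_3$ only on $(s_{12},s_{14})$. They agree on $H_3\cap H_4$, so both depend only on $s_{12}$. ∎

**Lemma 3.** Let $\mathbf D_k=F\,\mathbf G$, where both factors are polynomials in $\xi$ over $\mathbb F_k$ and one of them is a polynomial in $x$. Then the leading Laurent coefficient of $F$ on $H_k$ is independent of $\xi$.

*Proof.* Both factors continue meromorphically to $H_k$ together with $\mathbf D_k$. Leading coefficients multiply, so $\pm\mathbf R=F_{\rm lead}\mathbf G_{\rm lead}$.

Some difference $c_i-c_j$ of the coefficients of $\mathbf R$ is nonzero and independent of $\xi$. For $0^-$ it is $h$. For $1^+$ it is one of the $v_i-v_j$, because equal $v_i$ would give $0=K\cdot V=\mu v_1$ and hence $V=0$. The polynomial $F_{\rm lead}$ divides this difference, so it has degree zero in $\xi$. ∎

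**Lemma 4.** The vectors $\mathbf D_1,\dots,\mathbf D_4$ are nonzero and not all parallel.

*Proof.* They are nonzero because they have poles. Suppose they are all parallel. By (A), the ratios of their components are rational. Hence $\mathbf D_k=d_k\mathbf N$, where $\mathbf N=\sum_iN_i\mathbf p_i$ has polynomial components without a common factor. In particular, $\mathbf N$ does not vanish identically on $H_k$.

By (B), $d_k\in\mathbb F_k[\xi]$. Lemma 3 then shows that the restriction of $\mathbf N$ to $H_k$ itself has the form (8). Thus $N_i-N_j$ is $k$-flat whenever $k\ne i,j$. Lemma 2 gives polynomials $\varphi_{ij}$ with

$$N_i-N_j=\varphi_{ij}(s_{ij})\qquad\text{on }H_k\cup H_l,\qquad\{i,j,k,l\}=\{1,2,3,4\}.\tag{10}$$

The polynomial $N_1-N_4-\varphi_{14}(s_{14})$ is therefore divisible by $(t_2-\mu)(t_3-\mu)$, which has degree two in the angular variables of topology 4. On $H_4$, however, Eq. (8) limits its degree to one. So it vanishes on $H_4$. The same argument applies to the pairs 24 and 34, and Eq. (10) holds on $H_4$ for all six pairs.

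On $H_4$ we then have $\varphi_{12}(s_{12})+\varphi_{24}(s_{24})=\varphi_{14}(s_{14})$. The three arguments are independent there, so all three functions are constant. By relabeling, every component of $\mathbf N$ is constant on $H_4$.

For type $0^-$, $\mathbf N$ is then a nonzero constant multiple of $\mathbf p_4$ on $H_4$ and a multiple of $\mathbf p_3$ on $H_3$. This is impossible on $H_3\cap H_4$.

For type $1^+$, each $\lambda\,p_4\cdot V-v_i$ is constant on $H_4$. The $v_i$ are not all equal, so $p_4\cdot V$ depends on $\xi$. Hence $\lambda=0$ and the $v_i$ are constants. On the complex Dalitz plane the three numbers $K\cdot p_i$ take all values with sum $\mu\neq0$. The condition $\sum_iv_i\,K\cdot p_i=0$ then forces $V=0$, a contradiction. ∎

### E. Absence of Threshold Singularities in the Phase

**Lemma 5.** Let $\mathbf J$ have an anchor pole with loops $\sigma_k$, and let $\mathbf J'=u\mathbf J$ be any cascade amplitude. Then $\sigma_ku=u$ and $\mathbf D'_k=u\mathbf D_k$ for all $k$.

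*Proof.* As a ratio of components, $u$ can be continued along the loops. For $\Lambda\subset\{1,2,3,4\}$, continuation along the loops in $\Lambda$ turns $\mathbf J$ into

$$\mathbf J^\Lambda=\mathbf J+\sum_{k\in\Lambda}\mathbf D_k .$$

The corresponding vector $\mathbf J'^\Lambda$ remains parallel to $\mathbf J^\Lambda$.

We first show that

$$\mathbf J^\Lambda\times\mathbf D_l\ne0\qquad\text{for all }\Lambda\text{ and }l.\tag{11}$$

Suppose such a product vanished. For $k\ne l$, one of $\sigma_k^{\pm1}$ changes $\mathbf J^\Lambda$ by $\pm\mathbf D_k$ and fixes $\mathbf D_l$. Applying it would give $\mathbf D_k\times\mathbf D_l=0$ for every $k$, contrary to Lemma 4.

Set $e_k=\sigma_ku-u$ and $\mathbf E_k=\mathbf D'_k-u\mathbf D_k$. Continuing $\mathbf J'=u\mathbf J$ along $\sigma_k$ gives $\mathbf E_k=e_k(\mathbf J+\mathbf D_k)$. With $\mathbf w_k=\mathbf D_k\times\mathbf E_k=e_k\,\mathbf D_k\times\mathbf J$, we claim the polynomial identity

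$$\Big(\mathbf J+\sum_k\eta_k\mathbf D_k\Big)\times\sum_k\eta_k\mathbf E_k=\sum_k\mathbf w_k\,\eta_k(\eta_k-1).\tag{12}$$

Both sides vanish for $\eta\in\{0,1\}^4$, since $\sum_{k\in\Lambda}\mathbf E_k=\mathbf J'^\Lambda-u\mathbf J^\Lambda$ is parallel to $\mathbf J^\Lambda$. Their difference has degree at most one in each $\eta_k$, so it is identically zero.

The coefficient of $\eta_k\eta_l$ for $k\ne l$ gives

$$e_l\,\mathbf D_k\times(\mathbf J+\mathbf D_l)+e_k\,\mathbf D_l\times(\mathbf J+\mathbf D_k)=0 .\tag{13}$$

By Eq. (11), either all $e_k$ vanish, which proves the lemma, or none does. Assume that none does. The following linear algebra is over the field of meromorphic germs at $x_0$.

Contracting Eq. (13) with $\mathbf D_l$ gives $\det(\mathbf J,\mathbf D_k,\mathbf D_l)=0$. All $\mathbf D_k$ therefore lie in the plane of $\mathbf J$ and $\mathbf D_1$, and by Lemma 4 they span it. Consequently $\mathbf w_k=w_k\,\mathbf J\times\mathbf D_1$, with every $w_k\ne0$ by Eq. (11). The kernel $\mathcal N$ of the map $\zeta\mapsto\sum_k\zeta_k\mathbf D_k$ has dimension two.

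Choose $y$ with $\mathbf J+\sum_k(y_k+\frac12)\mathbf D_k=0$. Inserting $\eta_k=y_k+\frac12+\zeta_k$ in Eq. (12) gives

$$\sum_kw_k(y_k+\zeta_k)^2=\tfrac14\sum_kw_k\qquad\text{for all }\zeta\in\mathcal N .$$

Thus both $\mathcal N$ and $y$ are orthogonal to $\mathcal N$ under the nondegenerate form $\sum_kw_k\zeta_k\zeta'_k$. Since $\mathcal N^\perp$ also has dimension two, $\mathcal N^\perp=\mathcal N$ and $y\in\mathcal N$. This means that

$$\mathbf J+\tfrac12\sum_k\mathbf D_k=0 .$$

Topology 4 contributes $\frac12(\mathbf J_4+\sigma_4\mathbf J_4)$ to the left side. By the definition of an anchor, this has a pole on $H_4$. By (S), no other topology can cancel it. This contradiction completes the proof. ∎

## IV. Results

**Theorem 1 (uniqueness of the amplitude).** Let $\mathbf J$ be a cascade amplitude with $n\ge1$ distinct anchor poles, whose three-pion waves have spins at most $j_{\max}$. Let $\mathbf J'$ be any cascade amplitude that gives the same rate on an open subset of phase space, for some density matrix with $\varrho'_{zz}<1/3$. If

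$$j_{\max}<3n ,\tag{14}$$

then $\mathbf J'=e^{i\chi}\mathbf J$ or $\mathbf J'=e^{i\chi}\bar{\mathbf J}$, with a real constant $\chi$. Without condition (14), there are only finitely many $\mathbf J'$ up to a constant phase.

No bound is placed on the spins in $\mathbf J'$, or on those in the two-pair topologies of $\mathbf J$.

*Proof.* By Lemma 1, after conjugating $\mathbf J'$ if necessary, $\mathbf J'=u\mathbf J$ with $u\bar u=1$. By Lemma 5, $\mathbf D'_k=u\mathbf D_k$, so $u\in\mathbb F_k(\xi)$ for every $k$. By (A), $u=U/W$ with coprime polynomials $U$ and $W$. Since $W\mathbf D'_k=U\mathbf D_k$, fact (B) shows that $W$ divides $\mathbf D_k$ in $\mathbb F_k[\xi]$.

The restriction of $W$ to $H_k$ is either zero or its leading Laurent coefficient. By Lemma 3, $W$ is therefore $k$-flat for all $k$. By Lemma 2, on $H_4$ it is a function of $s_{12}$ alone and also of $s_{13}$ alone, so it is constant there.

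This holds for every $k$ and every anchor pole. Hyperplanes with different $k$ intersect, so all the constants have one value $W_0$. Hence

$$W=W_0+\Pi\,W_1,\qquad\Pi=\prod_\mu\prod_{k=1}^4(t_k-\mu),\tag{15}$$

with $W_1$ a polynomial.

In the angular variables of topology 4, $\Pi$ has degree $3n$. But $W$ divides the nonzero vector $\mathbf D_4$, whose degree is at most $j_{\max}$. Under condition (14) this forces $W_1=0$. Then $u$ is a polynomial with $u\bar u=1$, and so it is constant.

In general, $U\bar U=W\bar W$ and coprimality give $U\propto\bar W$. Each irreducible factor of $W$ has positive angular degree for some $k$, and its full power in $W$ divides that $\mathbf D_k$. By (B), this leaves finitely many choices of $W$ up to a constant. ∎

One resonance, $a_1$ or $\pi(1300)$, gives $n=2$ and covers $j_{\max}\le5$. The two together cover $j_{\max}\le11$. The couplings of the other chains are unrestricted. The remaining conjugation changes no mass, width, spin-parity or fraction, and it is fixed by requiring resonance phases to rise with mass. From here on we remove it and the constant phase.

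**Corollary (quantum numbers).** Under condition (14), the position, residue and spin-parity of every three-pion resonance pole are the same in all cascade descriptions of the data.

*Proof.* Since $\mathbf J'=\mathbf J$, the difference $\mathbf J_k-\mathbf J'_k$ is a sum of terms from other topologies. By (S), it has no pole on any hyperplane $t_k=\nu$. The principal parts therefore agree. The vector harmonics of Sec. III A with different $j^P$ are linearly independent, so the principal parts agree wave by wave. ∎

In particular, an exotic $1^{-+}$ isovector resonance cannot be imitated by any finite combination of other waves, whatever their line shapes.

We now return to the three chains of Ref. [6].

**Theorem 2 (three branching fractions).** Let $\mathbf J$ have the form (3), with an anchor pole and with a branch point in $f_\rho$. Consider any other four admissible line shapes that reproduce the data. After a rescaling $f_\rho\to\gamma f_\rho$, $f_{1,2,3}\to f_{1,2,3}/\gamma$, they differ from the true ones by

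$$\delta f_\rho=0,\qquad\delta f_1=c,\qquad\delta f_2=-2c,\qquad\delta f_3=-c/t ,\tag{16}$$

with one complex constant $c$. If the $a_1$ line shape is required to vanish as $t\to\infty$, then $c=0$. All four line shapes, the fractions $B_1,B_2,B_3$ and the interference terms are then determined.

*Proof.* Here $j_{\max}\le1$, so Theorem 1 gives $\mathbf J'=\mathbf J$ and hence $\mathbf D'_4=\mathbf D_4$. Write $\Delta$ for a discontinuity. At $s_{13}=s_{23}=s$,

$$\mathbf D_4=f_\rho(s)\left[\Delta f_1(t_4)\,(\mathbf p_1+\mathbf p_2-2\mathbf p_3)+\Delta g(t_4)\,(s_{12}-s)\,\mathbf p_4\right].$$

The two vectors are independent, as are the variables $s$ and $t_4$. The anchor makes at least one of $\Delta f_1$ and $\Delta g$ nonzero. Thus $f'_\rho\propto f_\rho$, and we rescale so that they are equal.

The ten variables $s_{ij}$ and $t_k$ have pairwise nonparallel gradients. A small loop around a generic point of $s_{13}=b$ therefore affects only functions of $s_{13}$. Take such a loop with $\Delta f_\rho\ne0$ and apply it to $\mathbf J'-\mathbf J=0$:

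$$\Delta f_\rho(s_{13})\,\delta\mathbf C_{13}+\Delta\delta f_2(s_{13})\,f_\rho(s_{24})\,(\mathbf p_2-\mathbf p_4)=0 .$$

In the basis $\mathbf p_1-\mathbf p_3,\ \mathbf p_2,\ \mathbf p_4$, the first component gives $\delta f_1(t_2)+\delta f_1(t_4)+\delta f_2(s_{24})=0$. Its three arguments are independent, so $\delta f_1=c$ and $\delta f_2=-2c$. Then $\Delta\delta f_2=0$, and the other components give $\delta g=0$. This is Eq. (16). ∎

Equation (16) leaves Eq. (3) unchanged, so it is exactly the zero mode of this model in the sense of Ref. [10]. It corresponds to a $\rho\pi\pi$ contact vertex that can be assigned to the chains in different ways.

The fractions are also determined for any number of chains. Write a general isobar model as $\mathbf J=\sum_wF_w(y,y')\,\mathbf Z_w$. The pair $(y,y')$ is either $(t_k,s_{ij})$ with $i,j\ne k$, or $(s_{ij},s_{kl})$. The spin factors $\mathbf Z_w$ come from a fixed covariant basis. They are rational in $x$, and those sharing a pair $(y,y')$ are linearly independent at fixed generic $y,y'$.

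**Theorem 3 (arbitrary chains).** Let each $F_w$ be a finite sum of products $f(y)f^*(y')$ of two admissible line shapes $f,f^*$ from a linear space $\mathcal L$ that contains no nonzero single-valued function. Under the hypotheses of Theorem 1 and condition (14), every $F_w$ is determined, and hence so is the fraction of every wave.

Line shapes obeying an unsubtracted dispersion relation over a cut, without pole terms, form such a space, since they vanish when their discontinuity does.

*Proof.* Let $\sigma$ and $\sigma'$ be loops around branch points in $y$ and $y'$, each acting only on its own variable as in the previous proof. Apply $(\sigma-1)(\sigma'-1)$ to $\mathbf J'-\mathbf J=0$. Only waves with this pair of variables survive. Independence of the spin factors gives $(\sigma-1)(\sigma'-1)\,\delta F_w=0$.

Write $\delta F_w=\sum_r a_r(y)\,b_r(y')$, with $a_r,b_r\in\mathcal L$ and the $b_r$ linearly independent. At fixed $y$, the function $\sum_r[(\sigma-1)a_r](y)\,b_r$ belongs to $\mathcal L$ and is invariant under every $\sigma'$. It is single-valued and therefore zero. So each $a_r$ is invariant under every $\sigma$, and it vanishes too. ∎

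**Sharpness of the spin limit.** Let $\mathbf J_0$ be Mode 3 alone, with the Breit–Wigner forms of Sec. III B. Build $\Pi$ from the anchor poles $\mu$ and $\bar\mu$, in units with $M=1$. It is real and symmetric in the pions. The amplitudes

$$\mathbf J_\pm=(1\pm i\Pi)\,\mathbf J_0\tag{17}$$

have the correct Bose and charge-conjugation symmetry, and they give identical rates. They keep both anchor poles, because $\Pi$ vanishes there. Their topology-$k$ parts are $\mathbf p_k$ times a polynomial of angular degree 6, so $j_{\max}=6$.

The ratio of $\mathbf J_-$ to $\mathbf J_+$ is not constant. Nor is $\mathbf J_-$ a constant multiple of $\bar{\mathbf J}_+$. That would require $\bar{\mathbf J}_0\propto\mathbf J_0$ and hence, by the first step in the proof of Theorem 2, a $\rho$ line shape of constant phase. Uniqueness thus fails at $j_{\max}=3n=6$.

For the three-chain model, uniqueness also holds at first order in the fit parameters.

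**Proposition (no flat directions).** In the setting of Theorem 2, let $f_\rho$ have a nonconstant phase. If admissible first-order changes of the line shapes, together with a change of $\varrho$, leave the rate unchanged, then $\delta\mathbf J=i\chi\mathbf J$ with a real constant $\chi$.

*Proof.* The vectors $\mathbf J$ and $\bar{\mathbf J}$ are not parallel. Otherwise the proof of Theorem 1 would make their ratio constant, and $f_\rho$ would have constant phase.

Varying Eq. (9) gives $\delta T=0$ and $\delta S=\beta S^0$ for some $\beta$. Take a real unit vector $\mathbf e$ with $\mathbf e\cdot\mathbf J=0$. Then $0=\mathbf e^{\mathsf T}\delta S\,\mathbf e=-\beta T/3$, so $\delta S=0$. This reads

$$(\mathbf a\cdot\delta\mathbf J)(\mathbf a\cdot\bar{\mathbf J})=-(\mathbf a\cdot\mathbf J)(\mathbf a\cdot\delta\bar{\mathbf J}),$$

and unique factorization gives $\delta\mathbf J=u\mathbf J$ with imaginary $u$.

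Lemma 5 did not use $|u|=1$, so $\delta\mathbf D_k=u\mathbf D_k$. In Eq. (3), both $\mathbf D_k$ and $\delta\mathbf D_k$ are independent of $\xi$. Thus $u$ is constant along the angular directions of all four topologies, which span the space. ∎

Consequently, a smooth finite-parameter fit of the three-chain model has positive-definite Fisher information for its decay parameters, once directions that change $\mathbf J$ only by a constant factor are removed.

## V. Discussion

The equal responses of $a_1\pi$ and $\rho(\pi\pi)_S$ found in Ref. [6] are a property of the single moment in Eq. (5). The full distribution separates these chains even when their line shapes are unknown. No $\rho$ candidate has to be selected, because all pairings enter the amplitude coherently. The input modulation $\alpha(p_T)$ is itself measured, by Lemma 1.

Equation (9) also clarifies the role of two-source interference. The tensor $S^0$ enters once through the transverse alignment and again through the modulation proportional to $\alpha$. The modulation therefore provides a second measurement of the same tensor. Uniqueness does not require it. The theorems hold at $\alpha=0$, and so they apply to $e^+e^-\to2\pi^+2\pi^-$ as well.

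The results have three limitations. First, Eq. (1) assumes a single coherent $1^-$ amplitude at each $M$. Overlapping $\rho(1450)$, $\rho(1700)$ and continuum contributions are covered if they share a production spin state, while backgrounds and detector efficiency must be known. Second, the first decay step must contain finitely many partial waves. Third, the theorems concern the exact distribution. Analytic continuation is only a tool of the proof, and a fit uses physical events alone. We have not estimated the number of events needed for a given precision, and very flexible models may differ too little to be separated in a finite sample.

## VI. Conclusions

For a photoproduced vector state decaying into four charged pions, one $a_1\pi$ or $\pi(1300)\pi$ resonance makes the whole cascade amplitude unique up to a constant phase and conjugation, provided the three-pion spins do not exceed 5. This limit cannot be raised. Within it, the data fix the spin-parity of every three-pion resonance.

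For the three chains proposed for $\rho(1450)\to4\pi$, the only further freedom is one contact term, which disappears when the $a_1$ line shape vanishes at large mass. All three branching fractions are then determined, with Bose symmetry and interference included, and without prescribed line shapes or a calculated production polarization.
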